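# A short proof of power Fourier decay for typical self-similar measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solomyak proved that all non-trivial self-similar measures on the line have power Fourier decay, provided the vector of contraction ratios avoids a set of Hausdorff dimension zero. We give a short, self-contained proof. It uses Hölder's inequality, the mean value theorem and one summation over a lattice. It also gives an explicit exponent: outside a set of dimension at most $s$, the decay exponent is at least a constant times $s/\log(2/s)$.

## 1. Introduction

Fix $m\ge2$. By a *system* we mean a family of maps
$$f_j(x)=\lambda_jx+\tau_j,\qquad 0<\lambda_j<1,\quad \tau_j\in\mathbb R,\quad j=1,\dots,m,$$
whose fixed points are not all equal, together with a probability vector $(q_1,\dots,q_m)$ with positive entries. Its *self-similar measure* is the unique Borel probability measure satisfying $\mu=\sum_j q_j\,\mu\circ f_j^{-1}$ [H]. Write
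$$\widehat\mu(t)=\int e^{2\pi itx}\,d\mu(x).$$
We say that $\mu$ has *power Fourier decay* if $\widehat\mu(t)=O(|t|^{-\alpha})$ as $|t|\to\infty$, for some $\alpha>0$.

**Theorem 1** (Solomyak [S1, Theorem 1.3]). *There is a set $E\subset(0,1)^m$ of Hausdorff dimension zero such that the self-similar measure of every system with $\lambda=(\lambda_1,\dots,\lambda_m)\notin E$ has power Fourier decay.*

The set $E$ depends on neither the translations nor the probabilities. We prove the following quantitative form.

**Theorem 2.** *Let $0<a<b<1$. There is $c=c(m,a,b)>0$ with the following property. For $\varepsilon,s\in(0,1]$ put*
$$\alpha=\frac{c\,\varepsilon^3s}{\log(2/s)}.$$
*Then there is a set $E(a,b,\varepsilon,s)\subset[a,b]^m$ of zero $s$-dimensional Hausdorff measure such that $\widehat\mu(t)=O(|t|^{-\alpha})$ for every system with $\lambda\in[a,b]^m\setminus E(a,b,\varepsilon,s)$ and $\min_jq_j\ge\varepsilon$.*

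Theorem 1 follows by taking
$$E=\bigcap_{k\ge1}\ \bigcup_{n\ge3}E\big(\tfrac1n,\,1-\tfrac1n,\,\tfrac1n,\,\tfrac1k\big).$$

### Previous results

When all the ratios are equal, $\widehat\mu$ is an infinite product, and the result goes back to Erdős [E] and Kahane [Kah]; see [PSS, §6]. For unequal ratios, Li and Sahlsten [LS] proved logarithmic decay under a Diophantine condition. Varjú and Yu [VY] bounded $|\widehat\mu|$ by an infinite product when the ratios are powers of a single number.

Solomyak proved Theorem 1. He also proved the dimension bound of Theorem 2 with an unspecified exponent $\alpha>0$ [S1, Theorem 1.4], remarking that his proof gives extremely slow decay. To my knowledge his is the only proof in the literature, and it is the one cited in later accounts such as [V, BB]. It has four stages.

1. Pass to a high iterate of the system, depending on $s$, and treat its $D$ contraction ratios as new parameters.
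2. Define good vertices, good edges and good tracks in a directed graph on $\mathbb Z_+^D$.
3. Show that most paths contain many good edges, by applying the Azuma–Hoeffding inequality successively to $D+1$ submartingales.
4. Count the configurations of integers on the $2^D$-vertex cubes along exceptional paths.

### What is new

The main contribution is a proof that needs none of these four stages. We regard the frequency and the ratios as a single point $t(1,\lambda_1,\dots,\lambda_m)\in\mathbb R^{m+1}$. On each unit cube we take the supremum of a weighted high power of $|\widehat\mu(t)|$. These suprema satisfy a linear inequality whose kernel has column sums bounded by some $\theta<1$. They are therefore summable, and this gives the required cover of the exceptional set. Only words of length three occur, whatever the value of $s$.

The explicit exponent in Theorem 2 also appears to be new. Its order $s/\log(2/s)$ is the one that the Erdős–Kahane argument gives for equal ratios; compare [PSS, §6] and [S2, §3].

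Two ingredients are borrowed, and both are proved below. One is the cancellation between two words that are rearrangements of each other, used in [S1] and [VY]. The other is Erdős's observation that the nearest integers to a geometric progression almost satisfy a recursion that does not involve the ratio; Solomyak extended this to several ratios. Replacing a count by an exponentially weighted sum is a standard device of large deviation theory.

## 2. Three elementary estimates

Fix $a,b,\varepsilon,s$. From now on, all systems have $\lambda\in[a,b]^m$ and $\min_j q_j\ge\varepsilon$. Since $|\widehat\mu|$ is even, we consider only $t>0$.

If $z_j$ denotes the fixed point of $f_j$, then
$$f_j\circ f_k-f_k\circ f_j=(1-\lambda_j)(1-\lambda_k)(z_j-z_k),$$
which is a non-zero constant for some $j,k$. Multiplying all the translations by $\kappa\ne0$ multiplies this constant by $\kappa$ and replaces $\widehat\mu(t)$ by $\widehat\mu(\kappa t)$. This does not affect the decay exponent. We therefore assume that every system is *normalized*:
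$$f_j\circ f_k-f_k\circ f_j=1\quad\text{for some } j,k. \tag{1}$$

Throughout, $w$ ranges over the words $w_1w_2w_3\in\{1,\dots,m\}^3$. We write
$$f_{w_1}\circ f_{w_2}\circ f_{w_3}(x)=\lambda_wx+\tau_w,\qquad q_w=q_{w_1}q_{w_2}q_{w_3}.$$
Vectors are measured in the maximum norm $|\cdot|$, and coordinates in $\mathbb R^{m+1}$ are indexed by $0,\dots,m$. For a given system put
$$v(t)=(t,\lambda_1t,\dots,\lambda_mt).$$
Let $K(t)\in\mathbb Z^{m+1}$ be obtained by rounding each coordinate $x$ of $v(t)$ to $\lfloor x+\frac12\rfloor$, and let
$$d(t)=|v(t)-K(t)|\le\tfrac12 .$$

The first lemma says that there is cancellation unless $v(t)$ is close to the lattice. Taking a high power amplifies this cancellation without increasing the weights $q_w$.

**Lemma 3.** *For all $p\ge1$ and $t>0$,*
$$|\widehat\mu(t)|^p\le e^{-8\varepsilon^3(p-1)d(t)^2}\sum_wq_w\,|\widehat\mu(\lambda_wt)|^p .$$

*Proof.* Applying self-similarity three times gives
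$$\widehat\mu(t)=\sum_wq_w\,e^{2\pi i\tau_wt}\,\widehat\mu(\lambda_wt). \tag{2}$$
Put $\lambda_0=1$, and choose $l\in\{0,\dots,m\}$ such that $\lambda_lt$ is at distance $d=d(t)$ from $\mathbb Z$. With $j,k$ as in (1), define two words by
$$(u,u')=(ljk,\ lkj)\ \text{ if } l\ge1,\qquad (u,u')=(jk1,\ kj1)\ \text{ if } l=0 .$$
Then $\lambda_u=\lambda_{u'}$, $q_u=q_{u'}$ and $\tau_u-\tau_{u'}=\lambda_l$. So the sum of the two corresponding terms of (2) has modulus $2q_u\cos(\pi d)\,|\widehat\mu(\lambda_ut)|$. Hence
$$|\widehat\mu(t)|\le\sum_w\tilde q_w\,|\widehat\mu(\lambda_wt)|,$$
where $\tilde q_w=q_w\cos\pi d$ for $w\in\{u,u'\}$ and $\tilde q_w=q_w$ otherwise. Since $1-\cos\pi d=2\sin^2(\pi d/2)\ge4d^2$ for $0\le d\le\frac12$, we have
$$\sum_w\tilde q_w\le1-8\varepsilon^3d^2\le e^{-8\varepsilon^3d^2}.$$
By Hölder's inequality,
$$|\widehat\mu(t)|^p\le\Big(\sum_w\tilde q_w\Big)^{p-1}\sum_w\tilde q_w\,|\widehat\mu(\lambda_wt)|^p .$$
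The lemma follows because $\tilde q_w\le q_w$. ∎

For $x\in(0,\infty)^{m+1}$ define
$$S_w(x)=\frac{x_0^3}{x_{w_1}x_{w_2}x_{w_3}}\;x .$$
This map does not depend on the system, and yet $S_w(v(\lambda_wt))=v(t)$ for every system. The next lemma says that this identity almost survives rounding.

**Lemma 4.** *There is $A=A(m,a)\ge1$ such that for all $w$ and all $t\ge a^{-4}$,*
$$\big|K(t)-S_w(K(\lambda_wt))\big|^2\le A\big(d(t)^2+d(\lambda_wt)^2\big).$$

*Proof.* Consider the convex cone
$$\Gamma=\{x:\ x_0>0,\ \ \tfrac a3x_0\le x_j\le x_0\ \text{ for } 1\le j\le m\}.$$
The partial derivatives of $S_w$ are continuous and homogeneous of degree zero, and $\Gamma\cap\{x_0=1\}$ is compact. So they are bounded on $\Gamma$, and all the maps $S_w$ are $L$-Lipschitz on $\Gamma$ for some $L=L(m,a)$.

Let $t'=\lambda_wt\ge1/a$. All coordinates of $v(t')$ are at least $1$, so rounding multiplies each of them by a factor in $[\frac12,\frac32]$. Rounding is also monotone. Thus both $v(t')$ and $K(t')$ lie in $\Gamma$, and
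$$|K(t)-S_w(K(t'))|\le|K(t)-v(t)|+|S_w(v(t'))-S_w(K(t'))|\le d(t)+L\,d(t').$$
By the Cauchy–Schwarz inequality we may take $A=1+L^2$. ∎

**Lemma 5.** *There is $C=C(m)$ such that for all $\beta\ge1$ and $y\in\mathbb R^{m+1}$,*
$$\sum_{K\in\mathbb Z^{m+1}}e^{-\beta|K-y|^2}\le1+Ce^{-\beta/4}.$$

*Proof.* At most one $K$ has $|K-y|<\frac12$, and it contributes at most $1$. Every other term is at most $e^{-(\beta-1)/4}e^{-|K-y|^2}$, and $\sum_Ke^{-|K-y|^2}$ is bounded uniformly in $y$. ∎

## 3. Proof of Theorem 2

**Step 1: constants.** Choose $\beta\ge1$, and then $p$, so that
$$\theta:=b^s\big(1+Ce^{-\beta/4}\big)<1,\qquad 8\varepsilon^3(p-1)=2A\beta. \tag{3}$$
Since $b^{-s}>1+s\log(1/b)$, the first condition holds as soon as $Ce^{-\beta/4}\le s\log(1/b)$. So we can take $\beta=O(\log(2/s))$ and $p=O(\varepsilon^{-3}\log(2/s))$, with implied constants depending only on $m,a,b$. It is therefore enough to prove decay with exponent $s/(2p)$.

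Every system satisfies $\sum_wq_w\lambda_w^{s/2}\le b^{3s/2}<b^s$. Round each term of this sum up to an integer multiple of $(b^s-b^{3s/2})/m^3$. This produces one of finitely many vectors $(r_w)$, with
$$q_w\lambda_w^{s/2}\le r_w\ \text{ for all } w,\qquad\sum_wr_w\le b^s. \tag{4}$$
A finite union of null sets is null. So we may fix $(r_w)$ and consider only the class $\mathcal M$ of normalized systems that satisfy (4).

**Step 2: a linear inequality.** For a system in $\mathcal M$ define
$$g(t)=t^{-s/2}\,e^{A\beta d(t)^2}\,|\widehat\mu(t)|^p .$$
The exponential factor shares the gain of Lemma 3 equally between the frequencies $t$ and $\lambda_wt$. Indeed, Lemma 3 and (3) give
$$g(t)\le t^{-s/2}e^{-A\beta d(t)^2}\sum_wq_w|\widehat\mu(\lambda_wt)|^p=\sum_wq_w\lambda_w^{s/2}\,e^{-A\beta\,(d(t)^2+d(\lambda_wt)^2)}\,g(\lambda_wt).$$
By Lemma 4 and (4), it follows that for $t\ge a^{-4}$,
$$g(t)\le\sum_wr_w\,e^{-\beta|K(t)-S_w(K(\lambda_wt))|^2}\,g(\lambda_wt). \tag{5}$$

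Let $\Lambda=\{K\in\mathbb Z^{m+1}:1\le K_j\le K_0\text{ for all }j\}$, so that $K(t)\in\Lambda$ whenever $t\ge1/a$. For $K\in\Lambda$ put
$$F(K)=\sup g(t),$$
where the supremum is over *all systems in $\mathcal M$ and all $t\ge1/a$ with $K(t)=K$*. If there are none, put $F(K)=0$. Note that $0\le F\le e^{A\beta/4}$.

Let $N_0=a^{-4}+1$, and suppose that $K(t)=K$ with $K_0>N_0$. Then $t\ge a^{-4}$ and $1/a\le\lambda_wt\le t$. So the point $K'=K(\lambda_wt)$ lies in $\Lambda$, and it satisfies $K'_0\le K_0$ and $g(\lambda_wt)\le F(K')$. Taking the supremum in (5), we obtain
$$F(K)\le\sum_wr_w\sum_{K'\in\Lambda,\ K'_0\le K_0}e^{-\beta|K-S_w(K')|^2}F(K')\qquad(K\in\Lambda,\ K_0>N_0). \tag{6}$$

**Step 3: summation.** Let $\Sigma_N$ be the sum of $F(K)$ over the finitely many $K\in\Lambda$ with $K_0\le N$. Sum (6) over all $K$ with $N_0<K_0\le N$. By Lemma 5, (4) and (3),
$$\Sigma_N-\Sigma_{N_0}\le\sum_wr_w\sum_{K'\in\Lambda,\ K_0'\le N}F(K')\sum_{K\in\mathbb Z^{m+1}}e^{-\beta|K-S_w(K')|^2}\le\theta\,\Sigma_N .$$
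Thus $\Sigma_N\le\Sigma_{N_0}/(1-\theta)$ for all $N>N_0$, and so
$$\sum_{K\in\Lambda}F(K)<\infty. \tag{7}$$

**Step 4: the cover.** For $K\in\Lambda$, let $U_K\subset\mathbb R^m$ be the closed ball with centre $(K_1/K_0,\dots,K_m/K_0)$ and radius $2F(K)^{1/s}$. Let $Z$ be the set of points that lie in $U_K$ for infinitely many $K$. By (7), $\sum_K(\operatorname{diam}U_K)^s<\infty$. The balls still cover $Z$ after any finite number of them are discarded, so $Z$ has zero $s$-dimensional Hausdorff measure.

Take a system in $\mathcal M$ and a frequency $t\ge1/a$ with $|\widehat\mu(t)|\ge t^{-s/(2p)}$, and put $K=K(t)$. Then $F(K)\ge g(t)\ge t^{-s}$. Hence for each $j$,
$$\Big|\lambda_j-\frac{K_j}{K_0}\Big|=\frac{|\lambda_j(K_0-t)-(K_j-\lambda_jt)|}{K_0}\le\frac1{K_0}\le\frac2t\le2F(K)^{1/s}.$$
That is, $\lambda\in U_{K(t)}$. If this happens for arbitrarily large $t$, then $\lambda\in Z$.

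Therefore every system in $\mathcal M$ with $\lambda\notin Z$ satisfies $|\widehat\mu(t)|<t^{-s/(2p)}$ for all large $t$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Two by-products

**Orientation-reversing maps.** Theorems 1 and 2 also hold for maps $f_j(x)=\pm\lambda_jx+\tau_j$ with arbitrary signs. The difference $f_j\circ f_k-f_k\circ f_j$ is still a non-zero constant when $z_j\ne z_k$, so we can normalize as before. In Lemma 3, the words $u,u'$ have the same signed ratio, and $\tau_u-\tau_{u'}=\pm\lambda_l$. Since $|\widehat\mu|$ is even, the lemma is unchanged. The rest of the proof uses the maps only through that lemma.

**One sparse set of frequencies for all systems.** Kaufman [Kau] (for Bernoulli convolutions) and Tsujii [T] (in general) showed that a given self-similar measure has power decay outside a sparse set of frequencies. Mosquera and Shmerkin [MS] made this quantitative for equal ratios. Estimate (7) gives a quantitative version for arbitrary ratios, in which the sparse set does not depend on the normalized system.

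**Corollary 6.** *Let $\alpha$ be as in Theorem 2, with $c$ chosen so that $\alpha\le s/(2p)$. For every $T\ge1$ there is a union of $O_{m,a,b,\varepsilon,s}(T^s)$ intervals of length one with the following property. For all $t\in[-T,T]$ outside this union, $|\widehat\mu(t)|<T^{-\alpha}$ for every normalized system with $\lambda\in[a,b]^m$ and $\min_jq_j\ge\varepsilon$.*

*Proof.* It suffices to treat $1/a\le t\le T$ and one of the finitely many classes $\mathcal M$. If $|\widehat\mu(t)|\ge T^{-\alpha}$, then $F(K(t))\ge T^{-s}$. By (7), only $O(T^s)$ points $K\in\Lambda$ have $F(K)\ge T^{-s}$. Each of them confines $t$ to the interval $[K_0-\frac12,K_0+\frac12]$. ∎
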